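# Bulk–edge correspondence for shallow-water waves along curved and rough coasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the odd-viscous shallow-water model on a half-plane, Tauber and Thiang proved that the spectral flow around a certain loop of boundary conditions gives the bulk Chern number. We show that their invariant is the difference of two ordinary edge indices, and we compute each one. Our formula holds on curved coasts, with aperiodic measurable disorder, for a class of boundary conditions containing theirs, and for all nonzero values of the model parameters. For the no-slip condition we treat open sets with no boundary regularity. The key is a hidden time-reversal symmetry: below a critical frequency, the principal part of the problem is congruent to the Cosserat form of plane elasticity.

## 1. Introduction

### 1.1 The model and known results

Let $f,\nu\in\mathbb R\setminus\{0\}$. The Hamiltonian acts on $\psi=(\eta,w)$, with height $\eta$ and velocity $w=(u,v)$, by

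$$\mathcal H\psi=\big(-i\operatorname{div}w,\ -i\nabla\eta+(f+\nu\Delta)\sigma w\big),\qquad \sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.$$

Its bands are $0$ and $\pm\omega_+$, where $\omega_+(p)^2=|p|^2+(f-\nu|p|^2)^2$. The upper gap is $(0,g)$ with $g=\min\omega_+$. The Chern numbers are $C_0=0$ and $C_+=\operatorname{sgn}f+\operatorname{sgn}\nu$ [TDV1].

On the half-plane $y>0$, consider the boundary conditions

$$v=0,\qquad \partial_xu+a\,\partial_yv=0.\tag{1}$$

The number of edge modes depends on the boundary condition [TDV2, GJT]. Let $k$ be the momentum along the coast. Let $n(\mathcal C_R,\mu)$ be the net number of eigenvalues crossing $\mu$ downwards as $(k,a)$ runs anticlockwise round the circle $k^2+a^2=R^2$.

**Theorem (Tauber–Thiang [TT]).** *If $f,\nu>0$, $4f\nu<1$ and $0<\mu<f$, then $n(\mathcal C_R,\mu)=C_+-C_0=2$.*

They also prove stability under relatively compact, $x$-independent perturbations. The strongest related results that I know are the following.

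- Graf and Tarantola [GT] classify local translation-invariant boundary conditions on the straight coast and chart several counts of edge branches.
- Kellendonk and Stoiber [KS] prove relative $K$-theoretic correspondences on half-spaces under affiliation hypotheses, with corrections given by von Neumann unitaries. They briefly discuss shallow water.
- Bal [B1] gives an index formula on the half-plane for smooth elliptic systems that are $x$-independent outside a compact set. He requires an invertible principal symbol, which $\mathcal H$ lacks. His paper [B2] allows flat bands, but treats interfaces in the whole plane.
- General boundary shapes are treated in [LT, DZ] for lattice or semibounded Hamiltonians. The operator $\mathcal H$ is neither.

None of these determines the shallow-water edge index on a general curved or rough coast. Robust Kelvin waves along irregular coasts have been observed experimentally [R].

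### 1.2 Setting

A **sea** is an open set $\Omega\subset\mathbb R^2$ such that

$$\operatorname{dist}((0,y),\Omega^c)\to\infty\quad(y\to+\infty),\qquad \operatorname{dist}((0,y),\Omega)\to\infty\quad(y\to-\infty).$$

We call $\{x=0\}$ the **cut**.

A **potential** is a bounded measurable Hermitian $3\times3$ matrix function $W$ on $\mathbb R^2$ with $W_{11}=0$. A variable Coriolis parameter is an example. Its offshore size is

$$\rho(W)=\sup_L\ \lim_{R\to\infty}\|W\|_{L^\infty([-L,L]\times[R,\infty))}.$$

This quantity does not restrict the size of $W$ near the coast.

Given a closed space $V$ with $H_0^1(\Omega)^2\subset V\subset H^1(\Omega)^2$, put $X=L^2(\Omega)\oplus V$. We identify sesquilinear forms on $X$, antilinear in the first slot, with operators from $X$ to its antidual $X^*$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_*$ for dual norms. Define the Hermitian form

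$$\mathbf H[\psi]=2\operatorname{Re}\langle\eta,-i\operatorname{div}w\rangle+f\langle w,\sigma w\rangle-\nu\langle\nabla w,\sigma\nabla w\rangle+\langle\psi,W\psi\rangle .$$

We use two kinds of boundary conditions.

**(N) No-slip.** Here $\Omega$ is any sea and $V=H_0^1(\Omega)^2$.

**(S) General conditions on a smooth coast.** Here $\Omega=\{y>b(x)\}$, with $b\in C^3$ and $b',b'',b'''$ bounded. Let $\tau$ be the unit tangent towards increasing $x$, let $n$ be the inward normal, and put $\gamma w=(w\cdot\tau,w\cdot n)|_{\partial\Omega}$. Fix a subspace $E\subset\mathbb C^2$, a Hermitian map $B$ on $E$, and $Y\in L^\infty(\partial\Omega;\operatorname{Herm}E)$. Take $V=\{w\in H^1:\gamma w\in E\}$ and add to $\mathbf H$ the term

$$\int_{\partial\Omega}(\gamma w)^*(-iB\partial_\tau+Y)\gamma w .$$

With $P_E$ the orthogonal projection onto $E$, integration by parts gives the boundary conditions

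$$\gamma w\in E,\qquad P_E\big(\nu\sigma\gamma(\partial_nw)-i\eta e_2\big)+(-iB\partial_\tau+Y)\gamma w=0.$$

The choice $E=\mathbb Ce_1$, $B=\nu/a$, $Y=0$ gives the curved version of (1):

$$w\cdot n=0,\qquad\partial_\tau(w\cdot\tau)+a\,n\cdot\partial_nw=0.\tag{2}$$

The value $a=0$ means no-slip, that is, $E=0$.

Let $H$ be the restriction of $\mathbf H$ to $\{\psi\in X:\mathbf H\psi\in L^2\}$. Put $\Pi=1_{x>0}$ and $U=e^{-2\pi i\varphi(H)}$, where $\varphi$ is real and continuous, equal to $0$ below $\mu-\delta$ and to $1$ above $\mu+\delta$. The **edge index exists** at $\mu$ if, for some $\delta>0$, the commutator $[\Pi,U]$ is compact for all such $\varphi$. It is then

$$\mathcal I=\operatorname{Ind}(\Pi U\Pi+1-\Pi).$$

It does not depend on $\varphi$, by convexity. This is the usual edge index [KRS], with the sign convention of [TT].

### 1.3 New results

We assume throughout that

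$$\rho(W)<\mu<g-\rho(W),\qquad m:=2\nu\mu\ne\pm1.\tag{3}$$

**Theorem A (curved coasts).** *In case (S), suppose that the two Hermitian maps*

$$D_s=B+\frac{\nu}{sm-1}P_E(1-m\sigma)\big|_E,\qquad s=\pm1,$$

*are invertible. Then $H$ is self-adjoint, the edge index exists, and*

$$\mathcal I=C_+-\operatorname{sgn}(\nu)\,1_{|m|<1}-\tfrac12\big(\operatorname{sig}D_++\operatorname{sig}D_-\big).\tag{4}$$

Here $\operatorname{sig}$ is the number of positive eigenvalues minus the number of negative ones.

**Corollary B.** *For condition (2), with $a\in\mathbb R$ and $|a-1|\ne|m|$,*

$$\mathcal I_a=C_+-\operatorname{sgn}(\nu)\Big[\operatorname{sgn}a-\tfrac12\operatorname{sgn}(a-1+m)-\tfrac12\operatorname{sgn}(a-1-m)\Big],\tag{5}$$

*where $\operatorname{sgn}0=0$. Also $\mathcal I_\infty=C_+$. For $0<\alpha<|1-|m||$ and $R>0$,*

$$n(\mathcal C_R,\mu)=\mathcal I_{-\alpha}-\mathcal I_{\alpha}=2\operatorname{sgn}\nu .\tag{6}$$

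The middle term of (6) may be computed on any coast of type (S), with any potential satisfying (3). So (6) contains the Tauber–Thiang theorem and extends it beyond translation invariance. It also gives the exact range of that theorem: $n(\mathcal C_R,\mu)=C_+-C_0$ if and only if $f\nu>0$.

In the parameter regime of [TT], the individual indices are:

| | $a<0$ | $a=0$ | $0<a<1-m$ | $1-m<a<1+m$ | $a>1+m$ |
|---|---|---|---|---|---|
| $\mathcal I_a$ | 2 | 1 | 0 | 1 | 2 |

For rough coasts we need a substitute for boundary ellipticity. A form is **left Fredholm on** a set $F$ if its restriction to the elements of $X$ vanishing outside $F$, as a map into $X^*$, has finite-dimensional kernel and closed range. We call $\mu$ **regular** if $\mathbf H-\mu$ is left Fredholm on some ball around each point where $\partial\Omega$ meets the cut.

**Theorem C (rough coasts).** *Impose the no-slip condition on an arbitrary sea. Then $H$ is self-adjoint, and:*

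1. *If $|m|>1$, the edge index exists and $\mathcal I=C_+$.*
2. *If $|m|<1$ and $\mu$ is regular, the edge index exists and $\mathcal I=\operatorname{sgn}f$.*
3. *If $f\nu>0$, then $[\rho(W),g-\rho(W)]\subset\operatorname{spec}_{\rm ess}H$, with no regularity assumption.*

**Proposition D (regular frequencies).** *Consider case (N) with $|m|<1$.*

1. *Suppose that near each point where the coast meets the cut, $\Omega$ agrees with a bounded John domain, such as a Koch snowflake. Then $\mu$ is regular whenever $|m|<m_0$, for some $m_0>0$ depending only on $\Omega$.*
2. *Suppose that near each such point, $\Omega$ agrees with a rotated Lipschitz epigraph of slope at most $\Lambda$. Then $\mu$ is regular whenever $m^2(1+\Lambda^2)<1$.*
3. *If $\Omega$ has a right-angled polygonal corner on the cut, then $\mu$ is not regular when $m^2\ge1-4/\pi^2$.*

In the regime of [TT] one has $m<1/2$, so part 2 covers the whole gap for slopes up to $\sqrt3$.

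On the straight, unperturbed coast, (4) is a closed formula for counts of the kind charted in [GT], and an analogue of the formula in [B1]. The main new points are its validity on curved, disordered coasts, the identity (6), Theorem C and Proposition D. We make no claim about the index at non-regular frequencies, or about slip conditions on rough coasts.

## 2. The edge index

We use a standard fact. A form $A$ is left Fredholm on $F$ if and only if every weakly null sequence $\psi_n$ that vanishes outside $F$ and satisfies $A\psi_n\to0$ tends to $0$ in $X$. Equivalently, there is a constant $c_0$ such that

$$\limsup\|\psi_n\|_X\le c_0\limsup\|A\psi_n\|_*\tag{7}$$

for all weakly null sequences vanishing outside $F$. This property is stable under small perturbations and under compact ones.

**Lemma 1.** *Let $A$ be a bounded Hermitian form on $X$ with*

$$\|\psi\|_X\le C(\|A\psi\|_*+\|\psi\|).\tag{G}$$

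*Then its restriction $\hat A$ to $\{\psi: A\psi\in L^2\}$ is self-adjoint. If $Z$ is bounded on $L^2$, then $A+Z$ is Fredholm if and only if $\hat A+Z$ is, and their kernels and indices agree.*

*Proof.* Taking imaginary parts gives $\|\psi\|^2\le\|(A\pm i)\psi\|_*\|\psi\|_X$. With (G), this shows that the mutually adjoint maps $A\pm i$ are bounded below. Hence they are invertible, and $\hat A$ is self-adjoint.

Let $\iota:L^2\to X^*$ be the inclusion and let $M=(Z+i)(A-i)^{-1}:X^*\to L^2$. Then

$$(A+Z)(A-i)^{-1}=1+\iota M,\qquad(\hat A+Z)(\hat A-i)^{-1}=1+M\iota .$$

These two operators are simultaneously Fredholm, with equal index. The kernels of $A+Z$ and $\hat A+Z$ agree by definition. ∎

For no-slip, (G) holds on every open set, including $\mathbb R^2$, because

$$\operatorname{Re}\mathbf H\big((0,\sigma w),\psi\big)=-\nu\|\nabla w\|^2+O(\|w\|_{H^1}\|\psi\|).$$

A **cutoff** is a bounded real Lipschitz function on $\mathbb R^2$ whose gradient tends to $0$ at infinity. For a cutoff $\chi$, each term of $[\mathbf H,\chi]$ contains a derivative of $\chi$ times an undifferentiated velocity or its trace. So $[\mathbf H,\chi]$ is compact, by Rellich's theorem and local compactness of the trace. In case (N) this needs no boundary regularity, since we may extend by zero.

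For the same reason, and because $W_{11}=0$, the $W$ and $Y$ terms are compact on functions supported in a fixed ball. Thus regularity of $\mu$ does not depend on $W$ or $Y$.

Call a bounded Hermitian form $A$ **good** if:

- it satisfies (G);
- it commutes with every cutoff modulo compact operators;
- it is left Fredholm on the support of some cutoff $\chi$ that equals $1$ on the cut.

Let $G$ be a constant Hermitian form in the jet $j\psi=(\eta,w,\nabla w)\in\mathbb C^7$, with $G\ge c(|\eta|^2+|w|^2)$ for some $c>0$. Put

$$\Gamma_G(\phi,\psi)=\int_\Omega\operatorname{sgn}(x)\,G(j\phi,j\psi).$$

By the Leibniz rule, $\Gamma_G$ also commutes with cutoffs modulo compact operators. The next lemma expresses the edge index as an index of Callias type [C].

**Lemma 2.** *Let $A$ be good. Then the edge index of $\hat A$ at $0$ exists. For every $G$ as above and all small $\varepsilon>0$, it equals the index of the Fredholm operator*

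$$T=A+i\varepsilon\Gamma_G .$$

*It is constant along norm-continuous paths of good forms.*

*Proof. Step 1: $T$ is Fredholm.* The functions $\chi_\pm=1_{\pm x>0}(1-\chi)$ are cutoffs, and $\chi+\chi_++\chi_-=1$. For small $\varepsilon$, the form $T$ satisfies (G) and is left Fredholm on $\operatorname{supp}\chi$.

Suppose $\psi_n\rightharpoonup0$ and $T\psi_n\to0$. The same then holds for $\chi\psi_n$ and $\chi_\pm\psi_n$. Hence $\chi\psi_n\to0$. If $\psi$ vanishes on one side of the cut, then

$$c\varepsilon\|\psi\|^2\le|\operatorname{Im}T(\psi,\psi)|\le\|T\psi\|_*\|\psi\|_X .$$

With (G), this gives $\chi_\pm\psi_n\to0$. So $T$ is left Fredholm. The same argument applies to $T^*=A-i\varepsilon\Gamma_G$, so $T$ is Fredholm.

The admissible range of $\varepsilon$ depends only on $\|G\|$ and on the constants in (G) and (7). It is therefore locally uniform in $(A,G)$. The allowed $G$ form a convex set. Thus $\operatorname{Ind}T$ is independent of $G$ and of small $\varepsilon$, and is constant along paths of good forms.

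*Step 2: the edge index exists.* The commutator of a cutoff with $(\hat A\pm i)^{-1}$ is compact. By Stone–Weierstrass, so is its commutator with $\theta(\hat A)$ for each $\theta\in C_0(\mathbb R)$.

Choose $\delta<1/c_0$. Choose $\theta\in C_0(\mathbb R)$ with $|\theta|\le\delta$ and $\theta(t)=t$ on $[-\delta,\delta]$. If $\phi_n\rightharpoonup0$ in $L^2$, then $\psi_n=(U-1)\phi_n\rightharpoonup0$ in $X$, and $A\psi_n=\theta(\hat A)\psi_n$. Therefore

$$A\chi\psi_n=\theta(\hat A)\chi\psi_n+o(1)\quad\text{in }X^*.$$

By (7), $\limsup\|\chi\psi_n\|_X\le c_0\delta\limsup\|\chi\psi_n\|_X$, so $\chi\psi_n\to0$. Thus $\chi(U-1)$ is compact, and so is $(U-1)\chi$. Since $\Pi=\Pi\chi+\chi_+$, the commutator $[\Pi,U]$ is compact.

*Step 3: the indices agree.* Put $U_\varepsilon=(\hat A+i\varepsilon)(\hat A-i\varepsilon)^{-1}$. Then

$$\hat A+i\varepsilon\operatorname{sgn}x=(\Pi U_\varepsilon+1-\Pi)(\hat A-i\varepsilon).$$

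The function $(t+i\varepsilon)/(t-i\varepsilon)$ has winding number $-1$, and tends to $1$ uniformly on $|t|\ge\delta$ as $\varepsilon\to0$. So for small $\varepsilon$ we can choose $\varphi$ with $\|U-U_\varepsilon\|<1$. The operator $\Pi U+1-\Pi$ is unitary modulo compact operators, so it has the same index as $\Pi U_\varepsilon+1-\Pi$. Now apply Lemma 1, taking $G=|\eta|^2+|w|^2$. ∎

Let $H_{\rm pl}$ be the operator on the whole plane with zero potential.

**Lemma 3.** *Suppose that $\mathbf H$ satisfies (G) and that $\mu$ is regular. In place of the first condition in (3), suppose that some constant potential $W_\infty$ satisfies*

$$\rho(W-W_\infty)<\operatorname{dist}\big(\mu,\operatorname{spec}(H_{\rm pl}+W_\infty)\big).\tag{8}$$

*Then $\mathbf H-\mu$ is good.*

Under (3), condition (8) holds with $W_\infty=0$.

*Proof.* Fix $\rho'$ strictly between the two sides of (8). Choose $R$ large and a positive Lipschitz function $r(y)$, tending to infinity as $|y|\to\infty$, such that $F=\{|x|\le r(y)\}$ has these properties:

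- $F\cap\{y\le-R\}$ is disjoint from $\overline\Omega$;
- on $F_+=F\cap\{y\ge R\}$, we have $\operatorname{dist}(\cdot,\Omega^c)\ge1$ and $|W-W_\infty|\le\rho'$;
- $F\cap\partial\Omega$ is covered by the open balls in the definition of regularity.

It suffices to take $r$ small on $[-R,R]$ and to let it grow slowly enough. Then $\chi=\max(0,1-|x|/r(y))$ is a cutoff with support $F$, equal to $1$ on the cut.

The plane form with potential $W_\infty+1_{F_+}(W-W_\infty)$ is invertible at $\mu$, by (8) and Lemma 1. For $\psi$ supported at a fixed positive distance from $\Omega^c$, the dual norms of $(\mathbf H-\mu)\psi$ on $\Omega$ and on $\mathbb R^2$ are comparable. To see this, multiply test functions by a Lipschitz function equal to $1$ near the support and to $0$ near $\Omega^c$. Hence $\mathbf H-\mu$ is left Fredholm on $F_+$. By compact perturbation, it is also left Fredholm on each ball compactly contained in $\Omega$.

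The compact set $F\cap\overline\Omega\cap\{y\le R\}$ is therefore covered by finitely many balls on which $\mathbf H-\mu$ is left Fredholm. Take subordinate cutoffs $\kappa_j$ with sum $1$ on this set. Let $\psi_n\rightharpoonup0$ vanish outside $F$, with $(\mathbf H-\mu)\psi_n\to0$. Since the commutators are compact, each $\kappa_j\psi_n$ tends to $0$. So does $(1-\sum\kappa_j)\psi_n$, which vanishes outside $F_+$. ∎

## 3. The straight coast

Suppose $W=Y=0$. On any domain, the substitution $\xi=\eta+i\mu^{-1}\operatorname{div}w$ is an automorphism of $X$, and

$$(\mathbf H-\mu)[\psi]=-\mu\|\xi\|^2+q[w],\qquad q[w]=q_0[w]+\langle w,(f\sigma-\mu)w\rangle,\tag{9}$$

where

$$q_0[w]=\mu^{-1}\|\operatorname{div}w\|^2-\nu\langle\nabla w,\sigma\nabla w\rangle+\text{boundary term}.$$

In this section $\Omega=\{y>0\}$ and $D_\pm$ are invertible. We prove (4) and the estimate

$$\|w\|_{H^1}\le C(\|qw\|_*+\|w\|),\qquad w\in V.\tag{10}$$

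Fourier transformation in $x$ gives forms $q(k)$ and $q_0(k)$ on $V_E=\{w\in H^1(\mathbb R_+)^2:w(0)\in E\}$. Their boundary term is $k\,w(0)^*Bw(0)$. Write $V_0=H^1_0(\mathbb R_+)^2$.

We use the Gohberg–Krein theorem [GK]. If a matrix function $M$ is continuous and invertible on $\mathbb R\cup\{\infty\}$, then the compression of $M(-i\partial)$ to $L^2(\mathbb R_+)$ is Fredholm. In this convention its index is the winding number of $\det M$. By finite-rank approximation, the theorem extends to symbols of the form identity plus compact.

**Step 1: the fibres are Fredholm.** The interior symbol of $q$ at $p=(k,l)$ is

$$Q(p)=\mu^{-1}pp^T+(f-\nu|p|^2)\sigma-\mu,\qquad\det Q=\mu^2-\omega_+(p)^2.$$

The map $1+\partial_y$ is an isomorphism from $V_0$ onto $L^2(\mathbb R_+)^2$. It turns $q(k)|_{V_0}$ into the compression of the multiplier $Q(k,l)/(1+l^2)$. This symbol is invertible for real $l$, and its limit at infinity has determinant $-\nu^2$. So $q(k)$ is Fredholm on $V_0$, and hence on the finite-dimensional extension $V_E$. This holds for every $\mu\in(0,g)$. The same argument applies to $q_0(\pm1)$, whose symbol has determinant $-\nu^2(1+l^2)^2$.

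All norms on a finite-dimensional kernel are equivalent. So the fibre versions of (10) and (G) hold, locally uniformly in $k$. The operators $H(k)$ are thus self-adjoint and norm-resolvent continuous, with discrete spectrum in $(0,g)$.

**Step 2: large momenta.** Let $s=\pm1$ and $d=isu+v'$. The interior equation for $q_0(s)$ is

$$\nu\sigma(w''-w)=\mu^{-1}(is\,d,\ d')^T .$$

By the determinant just computed, its decaying solutions form a two-dimensional space. For such a solution,

$$q_0(s)(\phi,w)=\phi(0)^*\big(Nw+sBw(0)\big),\qquad Nw=\nu\sigma w'(0)-\mu^{-1}d(0)e_2 .$$

Put $c_\pm=(1,\pm i)^T$, so that $\sigma c_\pm=\pm c_\pm$. Direct substitution gives the following basis of decaying solutions.

| $w$ | $d$ | $Nw$ |
|---|---|---|
| $c_se^{-y}$ | $0$ | $-s\nu c_s$ |
| $\big((sm-1)c_{-s}+2yc_s\big)e^{-y}$ | $2im\,e^{-y}$ | $s\nu(sm+1)c_{-s}$ |

As $|m|\ne1$, the two boundary values are linearly independent, and

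$$Nw=s\nu\,\frac{1-m\sigma}{sm-1}\,w(0).$$

Hence the Hermitian Fredholm form $q_0(s)|_{V_0}$ has no kernel and is invertible. The $q_0(s)$-orthogonal complement of $V_0$ in $V_E$ consists of the decaying solutions with $w(0)\in E$. On it the form is $s\,w(0)^*D_sw(0)$. In other words, the Schur complement of $V_0$ is $sD_s$. In particular, $q_0(s)$ is invertible on $V_E$.

For $s=\operatorname{sgn}k$, the scaling $w(y)=|k|^{-1/2}\tilde w(|k|y)$ turns $q(k)$ into $q_0(s)+O(k^{-2})$. So there is $K$ such that, for $|k|\ge K$, the form $q(k)$ is invertible on $V_0$ and on $V_E$. The inverses are uniformly bounded for the norm $(\|w'\|^2+(1+k^2)\|w\|^2)^{1/2}$. The Schur complement of $V_0$ is

$$k\big(D_s+o(1)\big)\qquad(k\to s\infty),\tag{11}$$

where the error does not depend on $B$.

Together with Step 1 and Plancherel's theorem, this proves (10). By (9) and Rellich's theorem, (10) implies (G) and the regularity of $\mu$. So the edge index exists.

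Moreover $(H(k)-\mu)^{-1}$ is uniformly bounded for $|k|\ge K$. For small $\delta$, the fibre $U(k)-1$ is therefore compact, continuous in $k$, and zero for $|k|\ge K$. The Gohberg–Krein theorem gives

$$\mathcal I=-\operatorname{sf}\big(H(k)-\mu\big)_{k\in[-K,K]},\tag{12}$$

where $\operatorname{sf}$ is the spectral flow [BLP], which counts upward crossings positively.

**Step 3: dependence on the boundary condition.** The operators $H(k)-\mu$ and the bounded forms $\mathbf H(k)-\mu$ have the same spectral flow. To see this, deform the segment $[-K,K]\times\{\mu\}$, inside the strip $\mathbb R\times(0,g)$ of pairs $(k,\omega)$, to a staircase whose horizontal steps avoid the spectrum. On the vertical steps both flows count the same eigenvalues with the same sign, since $\partial_\omega(\mathbf H(k)-\omega)$ is negative definite on the kernel.

For a path with invertible endpoints, spectral flow is unchanged under congruence by a path of isomorphisms, since the latter can be contracted to the identity. By (9), we may therefore replace $H(k)-\mu$ by $q(k)$ in (12).

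Choose a continuous path of right inverses $E\to V_E$ of the trace that give the decaying solutions at $k=\pm K$. Linear interpolation does this. In the resulting splitting $V_E=V_0\oplus E$, the off-diagonal blocks of $q(k)$ have finite rank and vanish at $k=\pm K$. Scaling them to zero preserves the spectral flow. The flow of the finite-dimensional block is half its change in signature. For $K$ large, (11) now gives

$$\mathcal I=\mathcal I_{\text{no-slip}}-\tfrac12(\operatorname{sig}D_++\operatorname{sig}D_-).\tag{13}$$

**Step 4: one solvable case.** Take $E=\mathbb Ce_1$ and $B=0$, so that $v(0)=v'(0)=0$. Consider an eigenfunction of $H(k)$ with eigenvalue $\omega\in(0,g)$.

Its component $v$ solves the scalar equation with characteristic polynomial $\omega_+(k,l)^2-\omega^2$. This real quartic in $l$ has no real roots, so exactly two roots give decay. Thus $v$ solves a second-order equation, and the boundary conditions force $v\equiv0$. The remaining equations are

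$$\omega=sk,\qquad\eta=su,\qquad\nu u''-su'+(f-\nu\omega^2)u=0,\qquad s=\pm1,$$

with no boundary condition on $u$. The two exponents of the last equation have sum $s/\nu$ and product $f/\nu-\omega^2$.

If $f\nu<0$, the product is negative. Each branch $\omega=\pm k$ is then simple, and $\mathcal I=0$.

If $f\nu>0$, evaluating $\omega_+$ at $|p|^2=f/\nu$ shows that $g^2\le f/\nu$, so the product is positive. Only the branch $\omega=-\operatorname{sgn}(\nu)k$ occurs, with multiplicity two. So $\mathcal I=2\operatorname{sgn}\nu$.

In both cases $\mathcal I=C_+$. Here $D_s=\nu/(sm-1)$, so (13) gives

$$\mathcal I_{\text{no-slip}}=C_+-\operatorname{sgn}(\nu)1_{|m|<1}.\tag{14}$$

Equations (13) and (14) prove (4) on the straight coast.

## 4. Curved coasts

**Proof of Theorem A.** First let $W=Y=0$. Let $O(x)$ be the rotation with columns $\tau,n$. For $\psi$ on the half-plane, define

$$(J_b\psi)(x,y+b(x))=\big(\eta(x,y),\,O(x)w(x,y)\big).$$

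This map is unitary on $L^2$, commutes with $\Pi$, and identifies the form domains. The underlying shear preserves the cut and the class of cutoffs. So pulling back by $J_b$ preserves goodness and the edge index.

Let $q_b$ be the pull-back of $q$. Its boundary term is that of the straight coast. Its second-order coefficients are smooth functions of $b'(x)$. Its other terms contain at most one derivative and have bounded Lipschitz coefficients. Integration by parts and the trace inequality show that each such lower-order term $\ell$ satisfies

$$\|\ell w\|_*\le\varepsilon\|w\|_{H^1}+C_\varepsilon\|w\|\qquad\text{for every }\varepsilon>0.\tag{15}$$

The same holds for a boundary term with a bounded coefficient and no derivative.

We claim that (10) holds for $q_b$. For affine $b$ it follows from Section 3 and rotation invariance, uniformly for bounded slopes. In general, take a smooth partition $\sum_j\chi_j(x)^2=1$ by translates of one function, supported on intervals of length $h$. On each interval, compare $q_b$ with the form of a tangent line. The second-order coefficients differ by $O(h)$. For small $h$, this and (15) give

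$$\|\chi_jw\|_{H^1}\le C\big(\|\chi_jq_bw\|_*+\|[q_b,\chi_j]w\|_*+\|\chi_jw\|\big).$$

The commutator satisfies (15), with the norms on the right taken over the $j$-th strip. Finite overlap gives $\sum_j\|\chi_jq_bw\|_*^2\le C\|q_bw\|_*^2$. Squaring, summing and absorbing the small term proves the claim.

As before, (10) implies (G) and regularity. Both persist when $W$ and $Y$ are added, since $W$ is bounded on $L^2$ and the $Y$ term satisfies (15). By Lemmas 1–3, $H$ is self-adjoint, $\mathbf H-\mu$ is good, and the edge index exists.

Now scale $W$ and $Y$ to zero. Then deform $b$ to $0$ through $tb$, pulling back by $J_{tb}$. This is a norm-continuous path of good forms. Lemma 2 and Section 3 give (4). ∎

**Proof of Corollary B.** For $a\ne0$,

$$D_s=\nu\Big(\frac1a+\frac1{sm-1}\Big).$$

For nonzero reals $a,z$ with $a+z\ne0$, one has $\operatorname{sgn}(a^{-1}+z^{-1})=\operatorname{sgn}a+\operatorname{sgn}z-\operatorname{sgn}(a+z)$. Also $\frac12\sum_s\operatorname{sgn}(sm-1)=-1_{|m|<1}$. Substitution in (4) gives (5). The cases $a=0$ and $a=\infty$ follow directly from (4). The second equality in (6) follows from (5).

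For the first equality, we may work on the straight coast with $W=0$. The boundary term of the fibre is $\beta|u(0)|^2$, where $\beta=\nu k/a\in\mathbb R\cup\{\infty\}$ is continuous on $\mathbb R^2\setminus\{0\}$. Let $L\psi=u(0)$, and let $R_k$ be the resolvent at $i$ for $\beta=0$. The resolvent for general $\beta$ is

$$R_k-R_kL^*(\beta^{-1}+LR_kL^*)^{-1}LR_k .$$

As $LR_kL^*$ is not real, this is jointly continuous in $(k,\beta)$. At $\beta=\infty$ it is the no-slip resolvent. This recovers the continuity theorem of [TT] for all $f,\nu\neq0$.

We may thus deform $\mathcal C_R$ to the boundary of $[-K,K]\times[-\alpha,\alpha]$. Since $\alpha<|sm-1|$ for both signs $s$, Step 2 and (11) show that $\mu$ is not an eigenvalue on the vertical sides when $K$ is large. By (12), the horizontal sides contribute $\mathcal I_{-\alpha}-\mathcal I_\alpha$. ∎

## 5. Rough coasts

We now impose no-slip, and write $\mathcal I(\Omega,W)$ for the edge index. A rough coast cannot be flattened as in Section 4. Instead, we show that differences of indices do not depend on the coast, and then express the index itself through such a difference.

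Call a constant potential $W_0$ **gapped** if $\mu\notin\operatorname{spec}(H_{\rm pl}+W_0)$. Such auxiliary potentials need not satisfy (3), because Lemma 3 applies to them directly.

**Lemma 4.** *Let $W_0,W_1$ be gapped constant potentials. Then $\mathcal I(\Omega,W_1)-\mathcal I(\Omega,W_0)$ is the same for all seas $\Omega$ for which $\mu$ is regular.*

The proof is a cut-and-paste argument, as in the relative index theorem of Gromov and Lawson [GL]. For half-spaces, compare the relative correspondence of [KS].

*Proof.* Let $\Omega,\Omega'$ be two such seas. Let $d_0$ be the distance to $\Omega^c\cup\Omega'^c$. Let $d_1$ be the distance to a ray $\{0\}\times[R,\infty)$ on which $d_0\ge1$. Then $d_0+d_1\ge1$, and $d_0+d_1\to\infty$ at infinity by the definition of a sea. The function $t=d_0/(d_0+d_1)$ satisfies $|\nabla t|\le(d_0+d_1)^{-1}$, so it is a cutoff.

Let $\theta$ be a smooth function of $t$, equal to $0$ for $t\le1/3$ and to $\pi/2$ for $t\ge2/3$. Put $W=W_1$ on $\{t\ge2/3\}$ and $W=W_0$ elsewhere. Then $\rho(W-W_1)=0$. Linear interpolation and Lemmas 2 and 3 give $\mathcal I(\Omega,W)=\mathcal I(\Omega,W_1)$, and likewise for $\Omega'$.

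On the support of $\theta$ we have $d_0\ge1/3$. Hence

$$\mathcal R=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}$$

is an automorphism of $X(\Omega)\oplus X(\Omega')$. For the operators $T$ of Lemma 2, with a common $G$ and $\varepsilon$,

$$\mathcal R^*(T_{\Omega,W}\oplus T_{\Omega',W_0})\mathcal R=T_{\Omega,W_0}\oplus T_{\Omega',W}+\text{compact}.$$

Indeed, the terms containing $\nabla\theta$ are compact. The two summands have identical coefficients outside $\{t\ge2/3\}$, and on that set $\mathcal R$ exchanges them. Taking indices proves the lemma. ∎

**Proof of Theorem C.** Self-adjointness was shown in Section 2.

Extend $w\in H_0^1(\Omega)^2$ by zero. Then $q_0[w]=\int\hat w^*Q_0\hat w\,dp$, where

$$2\mu Q_0(p)=|p|^2(1-m\sigma)+Z(p),\qquad Z(p)=2pp^T-|p|^2 .\tag{16}$$

The matrix $Z(p)$ is real, symmetric and traceless. It therefore anticommutes with $\sigma$.

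*Part 1: $|m|>1$.* Let $W_0$ act on the velocity as $\mu-(f+\nu)\sigma$. With this potential, (9) holds with $q$ replaced by $q'[w]=q_0[w]-\nu\langle w,\sigma w\rangle$. We test against $\sigma w$, as in the T-coercivity method [BCC]. Since $\sigma Z$ is anti-Hermitian,

$$\operatorname{Re}q'(\sigma w,w)=\frac1{2\mu}\langle\nabla w,(\sigma-m)\nabla w\rangle-\nu\|w\|^2 .$$

Both terms are definite, with the sign of $-\nu$. By Lax–Milgram, $q'$ is invertible on every open set, including the plane. Thus $W_0$ is gapped, $\mu$ is regular for every sea, and $\mathcal I(\Omega,W_0)=0$.

By Lemma 4, $\mathcal I(\Omega,0)$ does not depend on $\Omega$. By (14) it equals $C_+$.

*Part 2: $|m|<1$.* Choose $t\in\mathbb R$ with $\tanh2t=m$, and put $S=e^{t\sigma}$. Then

$$SZS=Z,\qquad S(1-m\sigma)S=\sqrt{1-m^2}.$$

So (16) gives the key identity

$$\mu\,q_0[Sw]=\|\operatorname{div}w\|^2-\lambda\|\nabla w\|^2,\qquad\lambda=\tfrac12\big(1-\sqrt{1-m^2}\big).\tag{17}$$

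The right side is the Cosserat form. It is invariant under complex conjugation. As $\bar S=S^{-1}$, it follows that

$$q_0[S^2\bar w]=q_0[w].$$

In the variables of (9), define the antilinear involution $\Theta(\xi,w)=(\bar\xi,S^2\bar w)$ of $X$. Let $A$ be $\mathbf H-\mu$ with potential $0$. Let $A'$ be $\mathbf H-\mu$ with the constant potential

$$W'=\mu-f\sigma-S^{-4}(f\sigma+\mu),$$

acting on the velocity. Then $A[\Theta\psi]=A'[\psi]$ on every open set. Applied to the plane, this shows that $W'$ is gapped.

The map $\Theta$ acts on jets by a constant antilinear bijection of $\mathbb C^7$. So if $G$ is positive definite, then $\Gamma_G[\Theta\psi]=\Gamma_{G'}[\psi]$ for a positive definite $G'$. By polarization,

$$(A+i\varepsilon\Gamma_G)(\Theta\psi,\Theta\phi)=(A'+i\varepsilon\Gamma_{G'})(\phi,\psi).$$

The two arguments are exchanged. Hence $\Theta$ maps the kernel of each operator onto the kernel of the adjoint of the other. By Lemma 2, $\mathcal I(\Omega,W')=-\mathcal I(\Omega,0)$, that is,

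$$2\,\mathcal I(\Omega,0)=\mathcal I(\Omega,0)-\mathcal I(\Omega,W').$$

By Lemma 4, the right side is the same for $\Omega$ and for the half-plane, where $\mu$ is regular by Section 3. So (14) gives $\mathcal I(\Omega,0)=C_+-\operatorname{sgn}\nu=\operatorname{sgn}f$.

In parts 1 and 2, scaling a potential satisfying (3) to zero gives a path of good forms. Therefore $\mathcal I(\Omega,W)=\mathcal I(\Omega,0)$.

*Part 3.* Suppose that $\mu$ satisfies (3) and $\mu\notin\operatorname{spec}_{\rm ess}H$. By Lemma 1, $\mathbf H-\mu$ is Fredholm, so $\mu$ is regular. For small $\delta$ the operator $U-1$ has finite rank, so $\mathcal I=0$. But if $f\nu>0$, parts 1 and 2 give $\mathcal I\ne0$. This contradiction and the closedness of the essential spectrum prove the claim. ∎

## 6. Proof of Proposition D

By (9) and (17), $\mathbf H-\mu$ is left Fredholm on a ball exactly when

$$\mathbf c_\lambda[w]=\|\operatorname{div}w\|^2-\lambda\|\nabla w\|^2$$

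is. Multiplying test functions by a cutoff shows that, for small balls around a point, this depends only on the domain near that point. It is also invariant under rotations.

Let $\Omega_0$ be a bounded domain or a Lipschitz epigraph. Let $\dot H$ be the completion of $C_c^\infty(\Omega_0)^2$ in the norm $\|\nabla w\|$. On $\dot H$, the form $\mathbf c_\lambda$ is represented by $\operatorname{div}^*\operatorname{div}-\lambda$. For $\kappa\in C_c^\infty(\mathbb R^2)$, Poincaré's inequality gives $\|\kappa\phi\|_{H^1}\le C\|\nabla\phi\|$. Consequently, if $\lambda\notin\operatorname{spec}(\operatorname{div}^*\operatorname{div})$, then $\mathbf c_\lambda$ is left Fredholm on every ball.

*Part 1.* On a bounded John domain, the divergence maps $H_0^1$ onto the $L^2$ functions of mean zero [ADM]. Its range is thus closed, so the spectrum of $\operatorname{div}^*\operatorname{div}$ misses some interval $(0,\beta^2)$. Finitely many such domains suffice to cover the compact set where the coast meets the cut. Since $\lambda>0$ and $\lambda\to0$ as $m\to0$, the claim follows.

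*Part 2.* We use the classical link between the divergence and Friedrichs' inequality for holomorphic functions [HP]. Let $\Omega_0=\{y>b(x)\}$ with $|b'|\le\Lambda$. Writing $w=(w_+c_++w_-c_-)/\sqrt2$, we have

$$\operatorname{div}w=(2\bar\partial w_++2\partial w_-)/\sqrt2 .$$

The maps $2\partial$ and $2\bar\partial$ are isometries for the gradient norm. Their ranges are the orthogonal complements of the holomorphic and antiholomorphic $L^2$ functions, respectively. Let $P$ and $\bar P$ be the projections onto these two spaces of functions. Then

$$\operatorname{div}\operatorname{div}^*=1-\tfrac12(P+\bar P)\ge\tfrac12\big(1-\|P\bar P\|\big).\tag{18}$$

Let $F_1,F_2$ be holomorphic with $L^2$ norm one, and put $F=F_1F_2\in L^1$. Test $\bar\partial F=0$ against $\zeta(y-b(x))$, with $\zeta\in C_c^\infty(0,\infty)$. An auxiliary cutoff in $x$ can be removed because $F\in L^1$. It follows that

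$$t\mapsto\int F(x,b(x)+t)\,(1+ib'(x))\,dx$$

is almost everywhere constant on $(0,\infty)$. It is integrable, so it vanishes. Therefore

$$\Big|\int_{\Omega_0}F\Big|=\Big|\int_{\Omega_0}F\Big(1-\frac{1+ib'}{1+\Lambda^2}\Big)\Big|\le\frac{\Lambda}{\sqrt{1+\Lambda^2}} .$$

Thus $\|P\bar P\|\le\Lambda/\sqrt{1+\Lambda^2}$. By (18), $\lambda$ lies outside the spectrum of $\operatorname{div}^*\operatorname{div}$ whenever $\sqrt{1-m^2}>\Lambda/\sqrt{1+\Lambda^2}$. This is the stated condition.

*Part 3.* On a square, the essential spectrum of $\operatorname{div}\operatorname{div}^*$ contains $[\frac12-\frac1\pi,\frac12+\frac1\pi]$ [CCDL]. This interval contains $\lambda$ when $m^2\ge1-4/\pi^2$. For those $m$, the Hermitian form $\mathbf c_\lambda$ is not Fredholm on the square.

It is left Fredholm near interior points and near points of the open sides, by part 2 with $\Lambda=0$. If it were also left Fredholm near the four congruent corners, a partition of unity would make it Fredholm. So it is not left Fredholm on any ball around a right-angled corner. ∎
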